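\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Po}{\Phi_{\rm out}}
\newcommand{\Pin}{\Phi_{\rm in}}

\title{Instability of nonlinear oscillators with small additive noise: multiple wells, and the second term for a single well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the top Lyapunov exponent $\lambda(\e)$ of $\ddot x+\e^2\beta\dot x+U'(x)=\e\sigma\dot W_t$. For $U=ax^2/2+bx^4/4$ with $a,b>0$, Baxendale recently proved that $\lambda(\e)=\e^{2/3}\overline\lambda+\cO(\e^{4/3})$ with $\overline\lambda>0$. We prove the $\e^{2/3}$ law, with an error bound, for a class of potentials containing every confining polynomial of degree at least four. In particular the double well Kramers oscillator has a positive exponent for small $\e$. For a class of single wells containing Baxendale's, we show that there is no term of order $\e^{4/3}$, and that $\lambda(\e)=\e^{2/3}\overline\lambda+c\,\e^2\log(1/\e)+\cO(\e^2)$ with an explicit $c>0$.
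\end{abstract}

\noindent Keywords: Kramers oscillator, Lyapunov exponent, separatrix, adjoint method.\\
2020 Mathematics Subject Classification: 37H15, 60H10, 60J60.

\section{Introduction}

This paper concerns the oscillator with small friction and small additive noise
\begin{equation}\label{sde}
dx_t=y_t\,dt,\qquad dy_t=\bigl(-U'(x_t)-\e^2\beta y_t\bigr)dt+\e\sigma\,dW_t,
\end{equation}
where $\beta>0$ and $\sigma\ne0$ are fixed. We make the following assumption throughout.
\begin{description}
\item[(A)] $U\in C^\infty(\R)$, each derivative of $U$ has at most polynomial growth, and $\liminf_{|x|\to\infty}\operatorname{sgn}(x)U'(x)>0$. Every critical point of $U$ has finite order.
\end{description}
There are then finitely many critical points $\bar x_i$. The order $k_i$ of $\bar x_i$ is the least $j\ge2$ with $U^{(j)}(\bar x_i)\neq0$, and we put $k=\max_i k_i$. Every nonconstant polynomial of even degree with positive leading coefficient satisfies (A).

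Write $z=(x,y)$ and $H(z)=U(x)+y^2/2$. For all $\e>0$ the probability measure
$$d\mu=\rho_0\,e^{-2\beta H/\sigma^2}dx\,dy$$
is invariant, $\rho_0$ being the normalizing constant. The derivative process $v_t=(\xi_t,\eta_t)$ solves
\begin{equation}\label{lin}
\dot\xi_t=\eta_t,\qquad \dot\eta_t=-U''(x_t)\xi_t-\e^2\beta\eta_t.
\end{equation}
If $\mathcal V_t$ is the fundamental matrix of \eqref{lin}, the top Lyapunov exponent is $\lambda(\e)=\lim_{t\to\infty}t^{-1}\log\|\mathcal V_t\|$. The limit exists almost surely and does not depend on $z_0$, see Section \ref{sec FK}.

For the single well $U=ax^2/2+bx^4/4$ with $a,b>0$, Baxendale \cite[Theorem 1.1]{Bax26} proves
\begin{equation}\label{Bax}
\lambda(\e)=\e^{2/3}\overline\lambda+\cO(\e^{4/3}),\qquad\overline\lambda>0,
\end{equation}
confirming an assertion of Arnold, Imkeller and Sri Namachchivaya \cite{AIN04}. The proof builds on the work of Baxendale and Goukasian \cite{BG02} on multiplicative noise. Both \cite{Bax26} and \cite{BG02} deal with a Hamiltonian having only one critical point.

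For the double well, $a<0<b$, a positive exponent at low damping was found numerically by Schimansky-Geier and Herzel \cite{SH93} and by Arnold and Imkeller \cite{AI00}. We know of no earlier proof of positivity for all small $\e$. Lam and Kurchan \cite{LK} give a formal derivation of the growth rate on a fixed orbit of a noisy integrable system, and observe that their formula diverges at a separatrix. Breden, Chu, Lamb and Rasmussen \cite{BCLR} give computer-assisted enclosures of exponents at given parameter values, with the forced pendulum among their examples.

\subsection{Main results}

Removing the critical levels of $H$ from $\R^2$ leaves finitely many annuli, each filled with periodic orbits of the Hamiltonian vector field $Z=y\partial_x-U'\partial_y$. Within one annulus an orbit is determined by its energy $h$. Let $\oint F$ denote the time integral of $F$ once around an orbit, and define
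$$T(h)=\oint1,\qquad N(h)=\oint (U')^2 .$$
With $\gamma_0=\pi/\bigl(2^{1/3}3^{1/6}\Gamma(1/3)^2\bigr)$, put
\begin{equation}\label{lambar}
\overline\lambda=\gamma_0|\sigma|^{2/3}\rho_0\sum_{\rm annuli}\int|T'(h)|^{2/3}N(h)^{1/3}e^{-2\beta h/\sigma^2}dh .
\end{equation}
For the potential of \cite{Bax26} this is the constant in \eqref{Bax}.

\begin{theorem}\label{thm A}
Assume {\rm(A)}. Then $\overline\lambda<\infty$ and, as $\e\to0$,
$$\lambda(\e)=\e^{2/3}\overline\lambda+\cO\bigl(\e^{2k/(3k-2)}\log(1/\e)\bigr).$$
We have $\overline\lambda>0$ unless $T$ is constant on each annulus. In particular $\overline\lambda>0$ if $U$ has more than one critical point, or if $U$ is a polynomial of degree at least four.
\end{theorem}

Note that $2k/(3k-2)>2/3$ for every $k$. The critical points may be degenerate, several may lie on the same level, and nothing is assumed about the zeros of $T'$. For the double well we obtain $\lambda(\e)=\e^{2/3}\overline\lambda+\cO(\e\log(1/\e))$ with $\overline\lambda>0$. The same holds for the pendulum, see Remark \ref{rem pend}.

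We do not claim that this error bound is optimal. For a single well with nonvanishing shear the next theorem finds the exact size of the error.

\begin{theorem}\label{thm B}
Assume {\rm(A)}, and that $0$ is the only critical point, with $U(0)=0$ and $U''(0)=\omega^2$, $\omega>0$. Assume also that $|T'(h)|\ge c(1+h)^{-C}$ for some $c,C>0$ and all $h>0$. Then, as $\e\to0$,
$$\lambda(\e)=\e^{2/3}\overline\lambda+\frac{\pi\sigma^2\rho_0}{30\,\omega}\,\e^2\log(1/\e)+\cO(\e^2).$$
These assumptions hold for $U=ax^2/2+bx^4/4$ with $a,b>0$, and then $\omega=\sqrt a$.
\end{theorem}

Thus the remainder in \eqref{Bax} is positive for small $\e$ and has exact order $\e^2\log(1/\e)$.

\subsection{Structure of the paper}

Both proofs use the adjoint method of Arnold, Papanicolaou and Wihstutz \cite{APW86}, in the form given in Section \ref{sec FK}. We borrow the use of a Hamiltonian frame and its commutation identities from \cite{BG02}, and the $\e^{2/3}$ rescaling from Pinsky and Wihstutz \cite{PW88}. The interpolation between two logarithmic norms near a singularity is taken from \cite{Bax26}, where it is adapted from Chemnitz and Engel \cite{CE23}.

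Section \ref{sec frame} tilts the Hamiltonian frame so that, along each orbit, the shear is proportional to the intensity of the noise. No averaging is then needed at leading order. Section \ref{sec est} estimates this frame near the critical levels, and Section \ref{sec sing} treats a thin layer around those levels. Section \ref{sec adj} contains two adjoint expansions. The first allows the shear to vanish and change sign, and the second goes two orders further for a single well. The theorems are proved in Section \ref{sec proof}. The Appendix deals with the limiting nilpotent system, including the two averages which produce the constant $1/30$.

\section{A Furstenberg-Khas'minskii inequality}\label{sec FK}

Write $\cD$ for differentiation in $y$ with $x$ and $v$ held fixed. The generator of $(z_t,v_t)$ is
$$\cL=Z+\eta\partial_\xi-U''\xi\partial_\eta+\tfrac12\e^2\sigma^2\cD^2-\e^2\beta(y\cD+\eta\partial_\eta).$$
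Since $\cL H\le\e^2\sigma^2/2$, there is no explosion. By Girsanov's theorem the transition probabilities of $z_t$ are equivalent to those of the Gaussian process $dx=y\,dt$, $dy=\e\sigma\,dW$, and hence to $\mu$. So $\mu$ is ergodic, and the ergodic theorem and the Furstenberg-Kesten theorem (see \cite{Arn98}) apply from every starting point. This gives the existence of $\lambda(\e)$.

Call a smooth function of $v\in\R^2\setminus\{0\}$ \emph{angular} if it depends only on the line through $v$, and \emph{logarithmic} if it is $\log\|v\|$ plus an angular function. Such functions may also depend smoothly on $z$. Both classes are preserved by linear changes of variable, and a linear vector field sends both to angular functions.

\begin{proposition}\label{prop FK}
Fix $\e>0$. Let $\Phi(z,v)$ be logarithmic, with $|\Phi-\log\|v\||+|\cD\Phi|$ bounded by a polynomial in $z$. Then for every $G\in L^1(\mu)$,
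$$\Bigl|\lambda(\e)-\int G\,d\mu\Bigr|\le\int\sup_{v\ne0}|\cL\Phi(z,v)-G(z)|\,d\mu(z).$$
\end{proposition}

\begin{proof}
We may assume that the right side is finite. For $v_0\neq0$, It\^o's formula gives
$$\Phi(z_n,v_n)-\Phi(z_0,v_0)=\int_0^n\cL\Phi(z_t,v_t)\,dt+\e\sigma\int_0^n\cD\Phi(z_t,v_t)\,dW_t.$$
Let $z_0$ have law $\mu$. By the ergodic theorem the martingale has quadratic variation $\cO(n)$, so it is $o(n)$ almost surely. By the Borel-Cantelli lemma $\Phi(z_n,v_n)-\log\|v_n\|=o(n)$ along the integers. Applying the ergodic theorem to $G$ and to $\sup_v|\cL\Phi-G|$, we see that every limit point of $n^{-1}\log\|v_n\|$ satisfies the stated inequality. Now take the maximum over two linearly independent vectors $v_0$.
\end{proof}

\section{A tilted Hamiltonian frame}\label{sec frame}

\subsection{Construction of the frame}

We work on one annulus. An \emph{orbit function} is a function of $h$ alone, and a prime on such a function means $d/dh$. Let $Y=Y_1\partial_x+Y_2\partial_y$ be a smooth vector field such that
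\begin{equation}\label{Ycond}
YH=1,\qquad Y_1\text{ is even in }y,\qquad Y_2\text{ is odd in }y,
\end{equation}
and put $J=-\operatorname{div}Y$. The field $[Y,Z]$ annihilates $H$, so it is a multiple of $Z$. Differentiating $(dx\wedge dy)(Z,Y)=1$ along $Y$ shows that $[Y,Z]=JZ$. Also
\begin{equation}\label{dxdy}
\partial_x=Y_2Z+U'Y,\qquad\partial_y=yY-Y_1Z .
\end{equation}
If $\oint F=0$ on every orbit, let $Z^{-1}F$ be the solution of $ZK=F$ which vanishes at the rightmost point of each orbit. It is smooth when $F$ is smooth. The next lemma is a version of \cite[Lemmas 5 and 11]{BG02}.

\begin{lemma}\label{lem comm}
For smooth $F$ and $j\ge0$ we have $(d/dh)^j\oint F=\oint(Y-J)^jF$. If $\oint F=0$ and $K=Z^{-1}F$, then
$$ZY^jK=(Y-J)^jF,\qquad |Y^jK|\le\oint|(Y-J)^jF| .$$
If moreover $F$ is even in $y$, then $K$ is odd in $y$.
\end{lemma}

\begin{proof}
The first formula follows from the divergence theorem for $FY$ between two orbits, since $dx\,dy=dt\,dh$. The second follows from $ZY=(Y-J)Z$. As $Y$ is tangent to the $x$-axis, $Y^jK$ vanishes at the rightmost point of each orbit, and integration along the orbit gives the inequality. The last claim holds because $y\mapsto-y$ reverses the flow.
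\end{proof}

In particular $T'=-\oint J$, so we may define
\begin{equation}\label{V}
\zeta=-\frac{T'}{N},\qquad K=Z^{-1}\bigl(\zeta\,(U')^2-J\bigr),\qquad V=Y-KZ.
\end{equation}
The components $V_1=Y_1-Ky$ and $V_2=Y_2+KU'$ are respectively even and odd in $y$. Put $V_*=V_1\partial_yV_2-V_2\partial_yV_1$, and define $Y_*$ in the same way. Differentiating $YH=1$ gives $U'\partial_yY_1+y\partial_yY_2=-Y_2$, and hence
\begin{equation}\label{Vstar}
V_*=Y_*+2KY_2+K^2U'+\partial_yK .
\end{equation}

\subsection{The generator in the tilted frame}

Write $v=qZ+pV$, so that $q=V_2\xi-V_1\eta$ and $p=U'\xi+y\eta$. Let $m$ be a nonvanishing orbit function, to be chosen later, and put $P=mp$. The linear map $v\mapsto(q,P)$ has determinant $m$. Define
$$E_+=P\partial_q,\qquad E_-=q\partial_P,\qquad E_0=P\partial_P-q\partial_q,\qquad s=|\e\sigma|^{2/3}.$$

\begin{lemma}\label{lem gen}
In the coordinates $(x,y,q,P)$, with $Z$ and $\partial_y$ acting at fixed $(q,P)$,
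\begin{align}
\cL&=Z+\frac{\zeta}{m}(U')^2E_++\frac{s^3}{2}\cD^2-\frac{\beta s^3}{\sigma^2}(y\cD+\eta\partial_\eta),\label{L}\\
\cD&=-mU'E_-+\nabla+\frac{V_*}{m}E_+,\qquad\text{where }\nabla=\partial_y+V_2E_0+y\frac{m'}{m}P\partial_P,\label{D}\\
\eta\partial_\eta&=-myU'E_-+V_1U'q\partial_q+yV_2P\partial_P-\frac{V_1V_2}{m}E_+ .\label{fric}
\end{align}
\end{lemma}

\begin{proof}
We have $[V,Z]=(J+ZK)Z=\zeta(U')^2Z$. So along the linearized Hamiltonian flow $\dot p=0$ and $\dot q=\zeta(U')^2p$, which gives \eqref{L}. Next, $\cD p=\eta=-U'q+V_2p$. Differentiating $VH=1$ in $y$, we find $\cD q=\xi\partial_yV_2-\eta\partial_yV_1=-V_2q+V_*p$. These give \eqref{D}. Finally, multiplying $\partial_\eta=-V_1\partial_q+my\partial_P$ by $\eta=-U'q+V_2P/m$ gives \eqref{fric}.
\end{proof}

Let $\cM=E_++\frac12E_-^2$. By Lemma \ref{lem M} there is a logarithmic function $\Psi(q,P)$ with
\begin{equation}\label{Psi}
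\cM\Psi=\gamma_0 .
\end{equation}
We also put $g=|\zeta|^{2/3}(U')^2$. Since $\oint g=|T'|^{2/3}N^{1/3}$, formula \eqref{lambar} reads
\begin{equation}\label{lamg}
\e^{2/3}\overline\lambda=s\gamma_0\int g\,d\mu .
\end{equation}

\subsection{Heuristic argument}

This subsection is motivation only. Where $\zeta\ne0$, the choice $m=\zeta^{1/3}/s$ turns \eqref{L} into $\cL=Z+sg\cM+\cO(s^2)$. Then $\cL\Psi\approx s\gamma_0g$, and Proposition \ref{prop FK} suggests that $\lambda(\e)$ is close to \eqref{lamg}.

The approximation fails in two places. The first is the zero set of $\zeta$, where we shall have to modify $m$. The second is a layer around the critical levels, where the frame degenerates. If the energy is at distance $\Delta$ from a critical value of order $k$, then $|T'|$ may be as large as $\Delta^{1/k-3/2}$. One circuit changes the energy by about $\e$, so we expect to lose control when $\e|T'|$ is of order one. This happens at $\Delta=\e^{2k/(3k-2)}$.

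\section{Estimates near the critical levels}\label{sec est}

We write $A\lesssim B$ if $A\le C(1+|H|)^CB$, with $C$ independent of $\e$, $z$ and $v$. By (A) we have $\|z\|\lesssim1$. The polynomial factor is constant on orbits, and is harmless in integrals against $\mu$. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

Near the equilibrium $(\bar x_i,0)$ define a velocity scale and a length scale by
$$u=\bigl((x-\bar x_i)^{2k_i}+y^4\bigr)^{1/4},\qquad \ell=u^{2/k_i}.$$
Extend $u$ and $\ell$ to smooth functions off the equilibria, with values in $(0,1]$, even in $y$, and equal to $1$ outside a compact set. Put $f=u^2/\ell$.

If $\varpi$ is a product of powers of $u$ and $\ell$, let $\Sigma(\varpi)$ be the set of functions $F$, smooth off the equilibria, such that
$$|\partial_x^i\partial_y^jF|\lesssim\varpi\,\ell^{-i}u^{-j}\quad\text{for each }i,j\ge0 .$$
By homogeneity and Taylor's theorem, $u,y\in\Sigma(u)$, $\ell\in\Sigma(\ell)$ and $U'\in\Sigma(f)$. Also $\ell^2(U')^2+u^2y^2\asymp u^4$. Therefore
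$$Y=\frac{\ell^2U'\partial_x+u^2y\,\partial_y}{\ell^2(U')^2+u^2y^2}$$
satisfies \eqref{Ycond}, with
\begin{equation}\label{Ysym}
Y_1\in\Sigma(1/f),\qquad Y_2\in\Sigma(1/u),\qquad J\in\Sigma(u^{-2}),\qquad Y_*\in\Sigma(f^{-1}u^{-2}).
\end{equation}
The operator $Y-J$ maps $\Sigma(\varpi)$ into $\Sigma(\varpi u^{-2})$.

Let $\Delta(h)$ equal the distance from $h$ to the set of critical values when this distance is small. Elsewhere let it be smooth with values in $(0,1]$, and equal to $1$ for large $|h|$. Define
$$S=\Delta^{1/k-3/2},\qquad w=Sf.$$
Near $(\bar x_i,0)$ we have $\Delta\le|H-U(\bar x_i)|\lesssim u^2$, and so $\ell/u=(u^2)^{1/k_i-1/2}\lesssim\Delta^{1/k-1/2}=S\Delta$. Away from the equilibria the bounds $\Delta\lesssim u^2$ and $\ell/u\lesssim S\Delta$ are trivial. Consequently
\begin{equation}\label{chain}
1\le 1/u\lesssim u/\Delta\lesssim w,\qquad 1/\Delta\lesssim w^2 .
\end{equation}

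\subsection{Integrals around orbits}

\begin{lemma}\label{lem orb}
On all noncritical levels,
$$\oint u^{-2}\lesssim S,\qquad\oint f^2\lesssim N,\qquad 1/S\lesssim N\lesssim1 .$$
\end{lemma}

\begin{proof}
An orbit consists of boundedly many monotone arcs, so its length is $\lesssim1$. Hence it spends time $\lesssim1$ outside fixed neighborhoods of the equilibria.

Consider a shell $\{r/2\le u\le r\}$ around $(\bar x_i,0)$. At each of its points either $|y|\gtrsim r$, or $|x-\bar x_i|\gtrsim r^{2/k_i}$ and so $|U'|\gtrsim r^{2-2/k_i}$. In the first case use $dt=|dx|/|y|$, and in the second use $dt=|dy|/|U'|$. Within the shell the orbit takes each value of $x$, and each value of $y$, at most twice. So the time spent in the shell is $\lesssim r^{2/k_i-1}$. Only shells with $r^2\gtrsim\Delta$ are visited. Summing over dyadic $r$ gives
$$\oint u^{-2}\lesssim1+\sum_i\Delta^{1/k_i-3/2}\lesssim S,\qquad N\lesssim\oint f^2\lesssim1 .$$

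For the lower bound on $N$, let $I$ be the projection of the orbit on the $x$-axis and let $h_*=h-\min_IU$. Since $|y|\le\sqrt{2h_*}$ and $\int_I|U'|\,dx\ge2h_*$, the Cauchy-Schwarz inequality gives
$$N=2\int_I\frac{(U')^2}{|y|}dx\gtrsim\frac{h_*^{3/2}}{|I|}.$$
If $h_*$ exceeds a small fixed constant, then $N\gtrsim1$ and we are done. Otherwise the orbit is a small loop around a local minimum $\bar x_i$, on which $u^2\asymp h_*\ge\Delta$, and $|I|\asymp h_*^{1/k_i}$. Then $N\gtrsim h_*^{3/2-1/k_i}\ge1/S$. The loop meets boundedly many shells, so $\oint f^2\lesssim h_*^{3/2-1/k_i}\lesssim N$.
\end{proof}

\subsection{Estimates on the frame}

\begin{lemma}\label{lem frame}
For $j=0,1,2$,
\begin{equation}\label{orbder}
|T^{(j+1)}|\lesssim S\Delta^{-j},\qquad|N^{(j)}|\lesssim N\Delta^{-j},\qquad|\zeta^{(j)}|\lesssim(S/N)\Delta^{-j}.
\end{equation}
For $j=0,1$,
\begin{equation}\label{Vest}
|V_1|\lesssim S,\qquad|\partial_y^jV_2|\lesssim w^{1+j},\qquad|\partial_y^jV_*|\lesssim Sw^{1+j}.
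\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Ysym} we have $|(Y-J)^jJ|\lesssim u^{-2}\Delta^{-j}$ and $|(Y-J)^j(U')^2|\lesssim f^2\Delta^{-j}$. Lemmas \ref{lem comm} and \ref{lem orb} give the bounds on $T$ and $N$, and hence those on $\zeta$. Applied to $F=\zeta(U')^2-J$, the same lemmas give $|Y^jK|\lesssim S\Delta^{-j}$ for $j\le2$.

From $1/N\lesssim S$ and \eqref{chain} we get
$$|F|\lesssim w^2,\quad|\partial_yF|\lesssim w^3,\quad|(Y-J)F|\lesssim w^2/\Delta,\quad|Y_1|\lesssim S/w,\quad|\partial_yY_1|\lesssim S .$$
By \eqref{dxdy} and Lemma \ref{lem comm},
\begin{align*}
\partial_yK&=yYK-Y_1F,\\
\partial_y^2K&=YK+y^2Y^2K-yY_1(Y-J)F-\partial_y(Y_1F).
\end{align*}
Since $|y|/\Delta\lesssim w$ and $1/\Delta\lesssim w^2$, it follows that $|\partial_y^jK|\lesssim Sw^j$ for $j\le2$. Substituting this and $|U'|\lesssim w/S$ into \eqref{V} and \eqref{Vstar}, and using \eqref{Ysym} and \eqref{chain}, we obtain \eqref{Vest}.
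\end{proof}

\section{Singularities at the critical levels}\label{sec sing}

\subsection{Truncation}

From now on $\e$ is small and
$$\delta=\e^{2k/(3k-2)},$$
so that $\e S\le1$ on $\{\Delta\ge\delta\}$. Fix a smooth $\chi_0:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $\chi=\chi_0(\Delta(H)/\delta)$.

We shall apply Proposition \ref{prop FK} to $\Phi=\chi\Po+(1-\chi)\Pin$, where $\Po$ and $\Pin$ are logarithmic functions defined near $\{\Delta\ge\delta\}$ and $\{\Delta\le2\delta\}$ respectively. We have
\begin{equation}\label{glue}
\begin{split}
\cL\Phi&=\chi\cL\Po+(1-\chi)\cL\Pin+\mathcal E,\\
\mathcal E&=(\cL\chi)(\Po-\Pin)+\e^2\sigma^2(\partial_y\chi)\,\cD(\Po-\Pin).
\end{split}
\end{equation}
The term $\mathcal E$ is supported in $\{\delta\le\Delta\le2\delta\}$. Since $Z\chi=0$, \eqref{chain} gives
\begin{equation}\label{chi}
|\partial_y\chi|\lesssim w,\qquad|\cL\chi|\lesssim\e^2w^2 .
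\end{equation}

\subsection{Norms inside the layer}

Trajectories linger near a degenerate equilibrium, and there the Euclidean norm would give too large an error. We use a norm adapted to the local time scale.

\begin{lemma}\label{lem inA}
Let $\Omega(x)=\prod_i\bigl((x-\bar x_i)^2+\delta^{2/k_i}\bigr)^{(k_i-2)/4}$ and $\Pin=\frac12\log(\Omega^2\xi^2+\eta^2)$. Then $\cD\Pin=0$ and $|\Pin-\log\|v\||\lesssim\log(1/\e)$, and
$$\int_{\Delta\le2\delta}\sup_v|\cL\Pin|\,d\mu=\cO\bigl(\delta\log(1/\e)\bigr).$$
\end{lemma}

\begin{proof}
The first two claims are clear. Since $|U''|\lesssim\Omega^2$,
$$|\cL\Pin|=\frac{|y\Omega\Omega_x\xi^2+(\Omega^2-U'')\xi\eta-\e^2\beta\eta^2|}{\Omega^2\xi^2+\eta^2}\lesssim|y|\frac{|\Omega_x|}{\Omega}+\Omega+\e^2 .$$
Fix a critical value $c$. The layer $\{|H-c|\le2\delta\}$ lies in a fixed compact set, so the last term contributes $\cO(\e^2)$. On the vertical section of the layer over $x$,
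$$\int|y|\,dy\lesssim\delta,\qquad\int dy\lesssim\delta\bigl(\delta+|U(x)-c|\bigr)^{-1/2}.$$
Near $\bar x_i$ put $t=|x-\bar x_i|+\delta^{1/k_i}$. Then $\Omega\asymp t^{k_i/2-1}$, $|\Omega_x|/\Omega\lesssim1/t$ and $\delta+|U-c|\gtrsim t^{k_i}$. So the section contributes $\lesssim\delta/t$, whose integral in $x$ is $\cO(\delta\log(1/\delta))$. Away from the critical points, $\Omega$ and $\Omega_x/\Omega$ are bounded and the zeros of $U-c$ are simple. That part contributes $\cO(\delta)$.
\end{proof}

In the setting of Theorem \ref{thm B} we have $\delta=\e$, and the layer is $\{H\le2\e\}$. Here we need a more accurate choice.

\begin{lemma}\label{lem inB}
Under the assumptions of Theorem \ref{thm B} there is a logarithmic function $\Pin$ such that, uniformly on $\{H\le2\e\}$,
$$\Pin=\log(\e^{-1/2}\|v\|)+\cO(1),\qquad\cD\Pin=\cO(1),\qquad\cL\Pin=\cO(\e).$$
\end{lemma}

\begin{proof}
We take one step of the Poincar\'e normal form. The linear part $Z_0=y\partial_x-\omega^2x\partial_y$ of $Z$ multiplies $\omega x+iy$ by $-i\omega$. On complex quadratic forms it has eigenvalues $0,\pm2i\omega$, so $Z_0+i\omega$ is invertible there. Hence we can add a quadratic form to $\omega x+iy$ to obtain a polynomial $\varphi$ such that $Z\varphi+i\omega\varphi$ vanishes to third order at the origin.

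Along the linearized Hamiltonian flow, $d\varphi_z(v)$ has time derivative
$$d(Z\varphi)_z(v)=-i\omega\,d\varphi_z(v)+\cO(\|z\|^2\|v\|).$$
Also $|d\varphi_z(v)|\asymp\|v\|$ for small $z$. So $\Pin=\log(\e^{-1/2}|d\varphi_z(v)|)$ has the first two properties, and $\cL\Pin=\cO(\|z\|^2+\e^2)$.
\end{proof}

\section{Adjoint method}\label{sec adj}

\subsection{First order, with arbitrary shear}

\begin{proposition}\label{prop outA}
Assume {\rm(A)}. There is a logarithmic function $\Po$ such that on $\{\Delta\ge\delta\}$
$$|\cL\Po-s\gamma_0g|+\e^2w|\cD\Po|\lesssim\e S\,\frac{f^2}{N},\qquad|\Po-\log\|v\||\lesssim\log(1/\e).$$
\end{proposition}

\begin{proof}
Put $\kappa=\e SN^{1/2}$, so that $\kappa\lesssim\e S\le1$ and $\e^2w^2=\kappa^2f^2/N$. We regularize the shear by setting
$$\zeta_0=\kappa^{1/2}S/N,\qquad\tilde\zeta=(\zeta^2+\zeta_0^2)^{1/2},\qquad\alpha=\zeta/\tilde\zeta,\qquad m=\tilde\zeta^{1/3}/s,$$
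and we define
$$\Po=\frac{1+\alpha}{2}\Psi(q,P)+\frac{1-\alpha}{2}\Psi(q,-P).$$
Let $\tau=\tilde\zeta N/S$ and $\Lambda=m/S$. By \eqref{orbder} we have $\kappa^{1/2}\le\tau\lesssim1$. Since $\Lambda^3=\tau/(\sigma\kappa)^2$, it follows that
\begin{equation}\label{Lam}
1\lesssim1/\tau\lesssim\Lambda,\qquad\Lambda/\tau\lesssim1/\kappa .
\end{equation}

(i) \emph{The principal part.} We have $Z\Po=0$, and
$$\frac\zeta m(U')^2E_++\frac{s^3}2m^2(U')^2E_-^2=s\tilde\zeta^{2/3}(U')^2\bigl(\alpha E_++\tfrac12E_-^2\bigr).$$
The function $(\alpha E_++\frac12E_-^2)\Po$ is a polynomial in $\alpha$ with fixed angular coefficients. By \eqref{Psi} it equals $\gamma_0$ at $\alpha=\pm1$. So it equals $\gamma_0|\alpha|^{2/3}+\cO(1-|\alpha|)$. As $1-|\alpha|\le\zeta_0/\tilde\zeta\le(\zeta_0/\tilde\zeta)^{2/3}$, this part of $\cL\Po$ differs from $s\gamma_0g$ by
$$\lesssim s\zeta_0^{2/3}f^2=|\sigma|^{2/3}\kappa f^2/N .$$

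(ii) \emph{The remaining terms.} By \eqref{orbder}, for $j=1,2$,
$$|\zeta^{(j)}|+|\zeta_0^{(j)}|\lesssim(S/N)\Delta^{-j}=\tilde\zeta\,\tau^{-1}\Delta^{-j}.$$
Hence $|\alpha^{(j)}|+|(\log m)^{(j)}|\lesssim(\tau\Delta)^{-j}$, and by \eqref{chain}
$$|\partial_y^j\alpha|+|\partial_y^j\log m|\lesssim(w/\tau)^j .$$
Now consider \eqref{D}. The coefficient $mU'$ is $\lesssim\Lambda w$, and its $y$-derivative is $\lesssim\Lambda w^2/\tau$. By \eqref{Vest} and \eqref{Lam}, the coefficients $V_2$, $ym'/m$ and $V_*/m$ are $\lesssim w/\tau$, and their $y$-derivatives are $\lesssim w^2/\tau^2$. All four coefficients in \eqref{fric} are $\lesssim\Lambda w$. Applying one or two of the operators $\partial_\alpha$, $E_\pm$, $q\partial_q$, $P\partial_P$ to $\Po$ gives a uniformly bounded function. Therefore
$$|\cD\Po|+|\eta\partial_\eta\Po|\lesssim\Lambda w,\qquad\bigl|\cD^2\Po-m^2(U')^2E_-^2\Po\bigr|\lesssim\Lambda w^2/\tau .$$
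So the terms of $\cL\Po$ not covered by (i), and also $\e^2w|\cD\Po|$, are
$$\lesssim\e^2w^2\Lambda/\tau\lesssim\kappa f^2/N .$$
With (i) this proves the first estimate.

(iii) \emph{Comparison of norms.} We have $w\lesssim S\le1/\e$ and $1\lesssim\Lambda\le m$. Also $m^3\lesssim S^2/s^3\lesssim\e^{-4}$. So the matrix of $v\mapsto(q,P)$ and its inverse have entries $\lesssim\e^{-2}$. This proves the second estimate.
\end{proof}

\subsection{Third order, for a single well}

In this subsection the assumptions of Theorem \ref{thm B} are in force. Then $\ell\asymp u\asymp\min(\sqrt H,1)$. Let $\Sigma^j$ denote the set of finite sums $\sum F_i(z)\psi_i(q,P)$ with $F_i\in\Sigma(u^j)$ and $\psi_i$ angular, all independent of $\e$. It is now convenient to use
$$Y=\frac1{2H}\Bigl(\frac{2U}{U'}\partial_x+y\partial_y\Bigr),\qquad J=\frac{1-\partial_x(2U/U')}{2H}.$$
This field satisfies \eqref{Ycond}. The function $2U/U'=x+\cO(x^2)$ is smooth, so $Y_1,Y_2,J\in\Sigma^{-1}$.

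\begin{lemma}\label{lem single}
(i) If $F\in\Sigma^j$ then $\oint F\in\Sigma^j$, the integral being taken at fixed $(q,P)$. If also $\oint F=0$, then $Z^{-1}F\in\Sigma^j$.

(ii) $T$ is smooth on $[0,\infty)$, with $T(0)=2\pi/\omega$. The real cube root $n=\zeta^{1/3}$ satisfies $n\in\Sigma^{-2/3}$, $1/n\in\Sigma^{2/3}$ and $n'/n+1/(3H)\in\Sigma^0$. Also $g\in\Sigma^{2/3}$ and $1/\oint g\in\Sigma^{-2/3}$.

(iii) $V_1-x/(2H)$ and $V_2-y/(2H)$ belong to $\Sigma^0$, and $V_*-x/(4H^2)\in\Sigma^{-2}$.
\end{lemma}

\begin{proof}
(i) Taking the $\psi_i$ linearly independent, we reduce to functions of $z$. By \eqref{dxdy} and $[Y,Z]=JZ$, such a function lies in $\Sigma^j$ if and only if $|Z^iY^lF|\lesssim u^{j-2l}$ for each $i,l\ge0$. Now apply Lemma \ref{lem comm}, noting that $u$ is comparable to an orbit function and that $T\lesssim1$ by Lemma \ref{lem orb}.

(ii) Let $X$ be the increasing diffeomorphism with $U(X(t))=t^2/2$. With $r=\sqrt{2h}$,
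$$T=\int_0^{2\pi}X'(r\cos\theta)\,d\theta,\qquad\frac Nh=2\int_0^{2\pi}\frac{\cos^2\theta}{X'(r\cos\theta)}\,d\theta .$$
These are smooth, positive, even functions of $r$, hence smooth functions of $h\ge0$, and $X'(0)=1/\omega$. By the assumption on $T'$, the function $h\zeta$ is smooth and nonzero on $[0,\infty)$. At infinity, (i) bounds the derivatives of $T$ and $N$ polynomially, while Lemma \ref{lem orb} and the assumption on $T'$ bound $1/N$ and $1/T'$. The claims follow, since $g=n^2(U')^2$ and $\oint g=n^2N$.

(iii) By (i) and (ii) we have $K\in\Sigma^{-1}$, so the components of $KZ$ lie in $\Sigma^0$. This gives the claims for $V_1$ and $V_2$. The claim for $V_*$ follows from its definition.
\end{proof}

\begin{proposition}\label{prop outB}
Take $m=n/s$. There exist $\Phi_2\in\Sigma^{-8/3}$, $\Phi_3\in\Sigma^{-2}$, $R_j\in\Sigma^{2-4j/3}$ and an orbit function $\Theta\in\Sigma^{-2}$ such that $\Po=\Psi+s^2\Phi_2+s^3\Phi_3$ satisfies
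\begin{equation}\label{LB}
\cL\Po=s\gamma_0g+s^3\Theta\frac{g}{\oint g}+\sum_{j=4}^8s^jR_j .
\end{equation}
Moreover
\begin{equation}\label{Theta}
\Theta(h)=\frac{T(0)}{60\,h}+\cO(h^{-1/2})\quad\text{as }h\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Say that an operator has weight $i$ if it maps each $\Sigma^j$ into $\Sigma^{j+i}$ and maps $\Psi$ into $\Sigma^i$. By Lemmas \ref{lem gen} and \ref{lem single}, the coefficients of $s^{-1},s^0,s^1$ in $\cD$ have weights $1/3,-1,-7/3$. Those in $y\cD+\eta\partial_\eta$ have weights $4/3,0,-4/3$. Therefore
$$\cL=Z+\sum_{j=1}^5s^jL_j,$$
where $L_j$ has weight $2-4j/3$. Writing $\{A,B\}=AB+BA$, we have
\begin{align*}
L_1&=g\cM,\\
L_2&=-\tfrac12\{nU'E_-,\nabla\}+2\beta\sigma^{-2}nyU'E_-,\\
L_3&=\tfrac12\nabla^2-\tfrac12V_*U'\{E_+,E_-\}+(\text{an operator of weight }0).
\end{align*}
At orders $s^0$ and $s^1$ we have $Z\Psi=0$ and $L_1\Psi=\gamma_0g$.

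(i) \emph{Order $s^2$.} Since $V_2$ is odd in $y$, the operator $\nabla$ reverses parity in $y$. So $L_2\Psi$ is odd in $y$, and $\oint L_2\Psi=0$. This is why $\lambda(\e)$ has no term of order $\e^{4/3}$. Put $A=-Z^{-1}L_2\Psi\in\Sigma^{-2/3}$.

(ii) \emph{Order $s^3$.} Put $Q=g\cM A+L_3\Psi\in\Sigma^{-2}$. With $\nu$ the invariant measure of Lemma \ref{lem M}, define
$$\Theta=\nu\Bigl(\oint Q\Bigr)=\nu\Bigl(\oint L_3\Psi\Bigr).$$
Apply Lemma \ref{lem M} to each angular factor in $\oint Q$. This gives $B=B(h,q,P)\in\Sigma^{-8/3}$ with $(\oint g)\cM B=\Theta-\oint Q$. We can then set
$$\Phi_2=A+B,\qquad\Phi_3=-Z^{-1}\Bigl(Q+g\cM B-\Theta\frac g{\oint g}\Bigr).$$
Since $ZB=0$, we have $Z\Phi_2+L_2\Psi=0$ and $Z\Phi_3+L_1\Phi_2+L_3\Psi=\Theta g/\oint g$.

For $j\ge4$ the coefficient of $s^j$ is $R_j=L_j\Psi+L_{j-2}\Phi_2+L_{j-3}\Phi_3$, where $L_i=0$ for $i>5$. It lies in $\Sigma^{2-4j/3}$. This proves \eqref{LB}.

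(iii) \emph{Evaluation of $\Theta$.} Let $E=q\partial_q+P\partial_P$. Then $E\Psi=1$, and $E$ annihilates angular functions. By Lemma \ref{lem single}, up to an operator of weight $0$,
$$\nabla=\partial_y+\frac y{2H}E_*,\qquad E_*=E_0-\tfrac23P\partial_P=\tfrac23E_0-\tfrac13E .$$
We have $E_*^2\Psi=\frac49E_0^2\Psi$. So, modulo $\Sigma^{-1}$,
$$L_3\Psi=\frac12\partial_y\Bigl(\frac y{2H}\Bigr)E_*\Psi+\frac{y^2}{8H^2}\cdot\frac49E_0^2\Psi-\frac{xU'}{8H^2}\{E_+,E_-\}\Psi .$$
Both $\oint y^2$ and $\oint xU'$ equal the area inside the orbit, which is $T(0)h+\cO(h^2)$. In particular
$$\oint\partial_y\Bigl(\frac y{2H}\Bigr)=\frac{T}{2h}-\frac1{2h^2}\oint y^2=\cO(1).$$
Lemma \ref{lem mom} now gives
$$\Theta(h)=\frac{T(0)}{8h}\Bigl(\frac49\cdot\frac65-\frac25\Bigr)+\cO(h^{-1/2}),$$
which is \eqref{Theta}.
\end{proof}

\section{Proofs of Theorems \ref{thm A} and \ref{thm B}}\label{sec proof}

We repeatedly use the formula $\int F\,d\mu=\rho_0\sum_{\rm annuli}\int(\oint F)\,e^{-2\beta h/\sigma^2}dh$.

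\begin{proof}[Proof of Theorem \ref{thm A}]
By Lemmas \ref{lem orb} and \ref{lem frame} we have $\oint g\lesssim S^{2/3}=\Delta^{-1+2/(3k)}$. Hence $\overline\lambda<\infty$. Since $\e=\delta^{3/2-1/k}$, we also get
\begin{equation}\label{miss}
s\int(1-\chi)g\,d\mu=\cO(\e^{2/3}\delta^{2/(3k)})=\cO(\delta).
\end{equation}
Form $\Phi$ from the functions in Lemma \ref{lem inA} and Proposition \ref{prop outA}. For fixed $\e$, the bounds stated there show that Proposition \ref{prop FK} applies. Take $G=s\gamma_0\chi g$, and consider the three terms in \eqref{glue}.

As $\oint f^2/N\lesssim1$, the first term satisfies
$$\int\chi\sup_v|\cL\Po-s\gamma_0g|\,d\mu\le C\e\Bigl(1+\int_\delta^1t^{1/k-3/2}dt\Bigr)=\cO\bigl(\delta\log(1/\e)\bigr).$$
The second contributes $\cO(\delta\log(1/\e))$ by Lemma \ref{lem inA}. For the third, note that $\e^2w^2\le f^2\lesssim f^2/N$ on $\{\Delta\ge\delta\}$. So \eqref{chi} and Proposition \ref{prop outA} give $|\mathcal E|\lesssim\log(1/\e)f^2/N$. The energies in the support of $\mathcal E$ form a set of length $\cO(\delta)$, so this term also contributes $\cO(\delta\log(1/\e))$. With \eqref{lamg} and \eqref{miss} we conclude that
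$$\lambda(\e)=\e^{2/3}\overline\lambda+\cO\bigl(\delta\log(1/\e)\bigr).$$

Since $N>0$, we have $\overline\lambda=0$ only if $T$ is constant on each annulus. In that case $T$ takes finitely many positive values. If $U$ has more than one critical point, then some $\bar x_i$ is not a local minimum. The time $\int dx/\sqrt{2(h-U)}$ spent on a side of $\bar x_i$ where $U<U(\bar x_i)$ then tends to infinity as $h\downarrow U(\bar x_i)$. If $U$ is a polynomial of degree $j\ge4$, then scaling gives $T(h)=\cO(h^{1/j-1/2})\to0$ as $h\to\infty$. So $\overline\lambda>0$ in both cases.
\end{proof}

\begin{remark}\label{rem pend}
Theorem \ref{thm A} also holds for $x\in\R/2\pi\mathbb Z$, when $U$ is smooth and its critical points have finite order. The pendulum $U=-\cos x$ is an example. The proof needs three changes. In Lemma \ref{lem orb}, a rotating orbit has $N=\int_0^{2\pi}(U')^2|y|^{-1}dx\gtrsim1$. On an annulus of rotating orbits, we normalize $Z^{-1}F$ to vanish along one integral curve of $Y$; this preserves Lemma \ref{lem comm} apart from the parity statement, which is used only for Theorem \ref{thm B}. In the definition of $\Omega$, we replace $(x-\bar x_i)^2$ by $1-\cos(x-\bar x_i)$.
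\end{remark}

\begin{proof}[Proof of Theorem \ref{thm B}]
Now $\chi=\chi_0(H/\e)$. Form $\Phi$ from the functions in Lemma \ref{lem inB} and Proposition \ref{prop outB}. The polynomial bounds needed in Proposition \ref{prop FK} follow from Lemma \ref{lem single}. Take
$$G=\chi\Bigl(s\gamma_0g+s^3\Theta\frac g{\oint g}\Bigr).$$
Since $g=\cO(H^{1/3})$ near the origin, $s\int(1-\chi)g\,d\mu=\cO(\e^2)$. So by \eqref{lamg} and \eqref{Theta},
\begin{align*}
\int G\,d\mu&=\e^{2/3}\overline\lambda+\e^2\sigma^2\rho_0\int_0^\infty\chi_0(h/\e)\Theta(h)e^{-2\beta h/\sigma^2}dh+\cO(\e^2)\\
&=\e^{2/3}\overline\lambda+\frac{\pi\sigma^2\rho_0}{30\,\omega}\,\e^2\log(1/\e)+\cO(\e^2).
\end{align*}
It remains to show that $\int\sup_v|\cL\Phi-G|\,d\mu=\cO(\e^2)$. For $4\le j\le8$,
$$s^j\int\chi\sup_v|R_j|\,d\mu\le C\e^{2j/3}\Bigl(1+\int_\e^1h^{1-2j/3}dh\Bigr)=\cO(\e^2).$$
The other terms in \eqref{glue} are supported in $\{H\le2\e\}$, which has measure $\cO(\e)$. So it suffices to show that they are uniformly $\cO(\e)$. For $(1-\chi)\cL\Pin$ this is Lemma \ref{lem inB}.

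To bound $\mathcal E$ we work on $\{\e\le H\le2\e\}$, where $u\asymp\e^{1/2}$ and $|m|\asymp1/\e$. The matrix of $v\mapsto(q,P)$ has entries $\cO(\e^{-1/2})$ and determinant $m$, so $\|(q,P)\|\asymp\e^{-1/2}\|v\|$. Also $s^2u^{-8/3}+s^3u^{-2}=\cO(1)$. Hence $\Po-\Pin=\cO(1)$. The three parts of $\cD$ contribute factors $s^{-1}u^{1/3}$, $u^{-1}$ and $su^{-7/3}$, each of order $\e^{-1/2}$. Hence $\cD(\Po-\Pin)=\cO(\e^{-1/2})$. As $\cL\chi=\cO(\e)$ and $\partial_y\chi=\cO(\e^{-1/2})$, we get $\mathcal E=\cO(\e)$. This proves the expansion.

Finally let $U=ax^2/2+bx^4/4$ with $a,b>0$. The orbit of amplitude $\sqrt t$ has
$$h=\frac{at}2+\frac{bt^2}4,\qquad T=4\int_0^{\pi/2}\Bigl(a+\frac{bt}2(1+\sin^2\theta)\Bigr)^{-1/2}d\theta .$$
Differentiating both in $t$ gives $-T'(h)\ge c(1+h)^{-5/4}$, so the assumptions hold.
\end{proof}

\appendix
\section{Appendix: the nilpotent system}

The operator $\cM=E_++\frac12E_-^2$ generates the system $dq=P\,dt$, $dP=q\,dW_t$. Ariaratnam and Xie \cite{AX90} show that its top Lyapunov exponent is the number $\gamma_0$ in \eqref{lambar}. The vector fields satisfy
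$$[E_+,E_-]=E_0,\qquad[E_0,E_\pm]=\pm2E_\pm .$$
The first lemma is standard, and is also used in \cite{BG02,Bax26}.

\begin{lemma}\label{lem M}
The diffusion induced by $\cM$ on the projective line has a unique invariant probability measure $\nu$. For each angular $\psi$ there is an angular $\psi_1$ with $\cM\psi_1=\psi-\nu(\psi)$. There is a logarithmic $\Psi$ with $\cM\Psi=\gamma_0$.
\end{lemma}

\begin{proof}
In terms of the polar angle $\phi\in\R/\pi\mathbb Z$ we have $\cM=-\sin^2\phi\,\partial_\phi+\frac12(\cos^2\phi\,\partial_\phi)^2$. The fields $E_-$ and $[E_+,[E_+,E_-]]=-2E_+$ have no common zero, so by H\"ormander's theorem there are smooth transition densities. The noise vanishes only at $\phi=\pi/2$, where the drift does not, so every nonempty open set has positive probability at each positive time. By compactness Doeblin's condition holds.

Thus $\nu$ is unique, and $e^{t\cM}\psi\to\nu(\psi)$ uniformly at an exponential rate. The function $\psi_1=-\int_0^\infty(e^{t\cM}\psi-\nu(\psi))\,dt$ solves the equation, and is smooth by hypoellipticity. For $\psi=\cM\log\|(q,P)\|$ the Furstenberg-Khas'minskii formula gives $\nu(\psi)=\gamma_0$, and we take $\Psi=\log\|(q,P)\|-\psi_1$.
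\end{proof}

\begin{lemma}\label{lem mom}
$\nu(E_0^2\Psi)=6/5$ and $\nu(\{E_+,E_-\}\Psi)=2/5$.
\end{lemma}

\begin{proof}
Call these averages $I_0$ and $I_1$. With $E=q\partial_q+P\partial_P$ we have the Casimir identity $E_0^2+2\{E_+,E_-\}=E^2+2E$. Since $E\Psi=1$, it gives
$$I_0+2I_1=2 .$$
Let $\mathcal A$ be a sum of nonempty products of $E_\pm$ and $E_0$. Then $\mathcal A\Psi$ is angular and $\mathcal A\cM\Psi=0$, so $\nu([\cM,\mathcal A]\Psi)=0$. We compute
$$[\cM,E_-]=E_0,\qquad[\cM,\{E_-,E_0\}]=2E_0^2-2\{E_+,E_-\}+4E_-^3 .$$
Hence $\nu(E_0\Psi)=0$ and $I_0-I_1+2\nu(E_-^3\Psi)=0$. Finally, $E_-\cM\Psi=0$ says that
$$E_-^3\Psi=-2E_-E_+\Psi=E_0\Psi-\{E_+,E_-\}\Psi,$$
so $\nu(E_-^3\Psi)=-I_1$. Therefore $I_0=3I_1$, and the result follows.
\end{proof}

\end{document}
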